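# A short proof that pure point spectrum is generic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avila and Damanik proved that, for a generic bounded potential on $\mathbb Z$, the essential spectrum of the Schrödinger operator is a Cantor set of zero spectral measure. In particular, the operator has pure point spectrum with exponentially decaying eigenvectors. We give a short, self-contained proof. It uses no localization theorem, no hyperbolicity of transfer matrices and no algebraic geometry.

## 1. Introduction

Let $\ell^\infty$ be the Banach space of bounded functions $V:\mathbb Z\to\mathbb R$. For $V\in\ell^\infty$, define $H_V$ on $\ell^2(\mathbb Z)$ by
$$(H_V\psi)(n)=\psi(n+1)+\psi(n-1)+V(n)\psi(n).$$

**Theorem** (Avila–Damanik [2]). *For all $V$ in a dense $G_\delta$ subset of $\ell^\infty$:*

- *(a) every spectral measure of $H_V$ gives zero weight to the essential spectrum;*
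- *(b) $H_V$ has pure point spectrum, and its eigenvectors decay exponentially;*
- *(c) the essential spectrum of $H_V$ is a Cantor set.*

These are the three main theorems of [2]. The substance is in (a).

### The known proof

To my knowledge, the proof in [2] is the only one so far. It has three main ingredients.

1. The non-stationary Anderson localization theorem of Gorodetski and Kleptsyn [6], with a semi-uniform decay estimate extracted from their work.
2. A "malleability" theorem, which allows the transfer matrices at $N$ energies to be adjusted independently. It is proved by a computation in $\mathfrak{sl}(2,\mathbb R)^N$ and a Noetherian argument on algebraic sets.
3. A construction with five kinds of blocks, which makes the transfer matrices hyperbolic at $N$ given eigenvalues while keeping each of them an exact eigenvalue.

### What is new

We prove the whole theorem without any of these ingredients.

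The first observation is that eigenvalues and eigenvectors need not be preserved. Take the potential equal to $W$ on a long interval $[-L,L]$ and to $U$ outside it. Its spectral measure is weakly close to that of $W$, while its essential spectrum is exactly that of $U$. So it is enough to find, in any ball, *two unrelated potentials* $W$ and $U$ such that the spectral measure of $W$ does not charge the spectrum of $U$.

The second observation is that a gap can be opened at any prescribed energy by *maximizing a determinant* (Lemma 1). This one lemma supplies both potentials. Cycling through finitely many potentials whose gaps cover all energies gives a $W$ with pure point spectral measure (Lemma 2). Baire's theorem then gives a $U$ whose spectrum misses all the atoms.

### Credit

The reduction to a density statement by semicontinuity, the plan of opening gaps at the eigenvalues of a pure point operator, and the perturbation along Weyl vectors used for (c) come from [2]. Bounding an inverse by maximizing a determinant is the idea behind Auerbach's lemma and the maximal-volume principle [5].

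The conclusion of Lemma 2 is known from random localization theory [3, 6], but we prove it directly. That proof combines Avila's device of concatenating potentials with no common spectrum [1] with the barrier mechanism of Kirsch–Molchanov–Pastur [7] and Stolz [9]. Using polynomials to obtain decay in a gap goes back at least to [4].

## 2. Notation and textbook facts

Write $\sigma(V)$, $\sigma_{\rm ess}(V)$ and $P_V(\cdot)$ for the spectrum, essential spectrum and spectral projections of $H_V$. Let $\mu_V(S)=\|P_V(S)\delta_0\|^2$. For a finite set $A\subset\mathbb Z$, let $|A|$ be its cardinality and $H_V^A$ the principal submatrix of $H_V$ indexed by $A$.

A *ball* is a closed ball of positive radius in $\ell^\infty$. A ball is a product of intervals. Hence a potential that agrees at each site with some element of a ball lies in that ball.

We use the following standard facts.

**(F1)** The sets $\sigma(V)$ and $\sigma_{\rm ess}(V)$ are nonempty and compact, and depend continuously on $V\in\ell^\infty$ in the Hausdorff metric. Changing finitely many values of $V$ does not change $\sigma_{\rm ess}(V)$.

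**(F2)** *Weyl's criterion.* We have $E\in\sigma_{\rm ess}(V)$ if and only if there are unit vectors $\psi_j$ with pairwise disjoint finite supports such that $\|(H_V-E)\psi_j\|\to0$.

**(F3)** *Locality.* If $p$ is a polynomial of degree at most $2j$, then $\langle\delta_n,p(H_V)\delta_n\rangle$ is a polynomial in the values $V(m)$ with $|m-n|<j$. So if $V_L\to V$ pointwise and boundedly, the moments of $\mu_{V_L}$ converge to those of $\mu_V$. Thus $\mu_{V_L}\to\mu_V$ weakly, and
$$\limsup_{L\to\infty}\mu_{V_L}(S)\le\mu_V(S)\qquad\text{for every closed } S\subset\mathbb R .$$

**(F4)** *Spectral averaging* [8]. Let $W_t$ be obtained from a fixed potential by setting its value at $0$ equal to $t$. If $Z$ is a Borel set of Lebesgue measure zero, then $\mu_{W_t}(Z)=0$ for almost every $t$.

**(F5)** An eigenvector of $H_V$ whose eigenvalue is not in $\sigma_{\rm ess}(V)$ decays exponentially.

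The short proofs of (F4) and (F5) are recalled in the appendix.

## 3. Opening a gap at one energy

**Lemma 1.** *For every $\varepsilon>0$ there is $r>0$ with the following property. For every $E\in\mathbb R$, every ball $B$ of radius $\varepsilon$ contains a potential $U$ with $\operatorname{dist}(E,\sigma(U))\ge 2r$.*

*Proof.* Subtracting $E$ from all potentials, we may assume $E=0$. In this proof, intervals are finite intervals of integers. Put
$$D_I(U)=\det H_U^I,\qquad M_I=\max_{U\in B}|D_I(U)|,\qquad D_\emptyset=M_\emptyset=1 .$$

*Step 1. If removing a site $x$ splits $I$ into intervals $I'$ and $I''$, possibly empty, then*
$$M_I\ge\varepsilon\,M_{I'}M_{I''}.\tag{1}$$

Indeed, $D_I$ is an affine function of $U(x)$ with slope $D_{I'}D_{I''}$. Choose $U$ on $I'$ and on $I''$ so that the slope has modulus $M_{I'}M_{I''}$. The value $U(x)$ is still free in a range of length $2\varepsilon$, and one of the two endpoints gives (1).

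*Step 2. With $\theta=(1+\varepsilon^4)^{1/4}>1$, every interval satisfies*
$$M_I\ge\varepsilon\,\theta^{|I|-1}.\tag{2}$$

This is clear for $I=\emptyset$, so after a translation let $I=[1,N]$. Take $U(n)=V(n)+\varepsilon s_n$, where $V$ is the centre of $B$ and the $s_n=\pm1$ are independent fair signs. The determinants $D_n=D_{[1,n]}(U)$ satisfy
$$D_{n+1}=V(n+1)D_n-D_{n-1}+\varepsilon s_{n+1}D_n,\qquad D_0=1,\quad D_{-1}=0 .$$
Let $a_n=\mathbb E D_n^2$, and let $g_n=a_na_{n-1}-(\mathbb E D_nD_{n-1})^2$ be the Gram determinant of $D_n$ and $D_{n-1}$ in $L^2$. The term $\varepsilon s_{n+1}D_n$ is orthogonal to both $D_n$ and $D_{n-1}$, and has squared norm $\varepsilon^2a_n$. Therefore
$$a_{n+1}\ge\varepsilon^2a_n,\qquad g_{n+1}=g_n+\varepsilon^2a_n^2\qquad(n\ge0).$$
For $n\ge1$ it follows that $a_n^2\ge\varepsilon^2a_na_{n-1}\ge\varepsilon^2g_n$, and so $g_{n+1}\ge\theta^4g_n$. Since $g_1=\varepsilon^2$,
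$$M_I^4\ge a_N^2\ge\varepsilon^2g_N\ge\varepsilon^4\theta^{4(N-1)} .$$

*Step 3. A maximizer has a bounded inverse.*

Let $I=[-L,L]$, and choose $U_L\in B$ with $|D_I(U_L)|=M_I>0$. Let $G$ be the inverse of the tridiagonal matrix $H_{U_L}^I$. For $x\le y$ in $I$, Cramer's rule gives
$$|G(x,y)|=\frac{|D_{[-L,x)}(U_L)\,D_{(y,L]}(U_L)|}{M_I}\le\frac{M_{[-L,x)}\,M_{(y,L]}}{M_I}.$$
Apply (1) once if $x=y$, and twice if $x<y$. Together with (2), this gives
$$|G(x,x)|\le\frac1\varepsilon,\qquad |G(x,y)|\le\frac1{\varepsilon^2M_{(x,y)}}\le\varepsilon^{-3}\theta^{\,2-(y-x)}\quad(x<y).$$
So the absolute row sums of the symmetric matrix $G$ are bounded by a constant $C$ depending only on $\varepsilon$. Hence $\|G\|\le C$.

A subsequence of $(U_L)$ converges pointwise to some $U\in B$. If $\psi$ is finitely supported, then $\|\psi\|\le C\|H_{U_L}\psi\|$ for all large $L$, so $\|\psi\|\le C\|H_U\psi\|$. Such $\psi$ are dense and $H_U$ is self-adjoint, so $\operatorname{dist}(0,\sigma(U))\ge1/C$. Take $r=1/(2C)$. ∎

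## 4. From gaps to point spectrum

**Lemma 2.** *Every ball $B$ contains a potential $W$ such that $\mu_W$ is carried by a countable set.*

*Proof.* Choose $R$ with $\sigma(U)\subset[-R,R]$ for all $U\in B$. Let $r<R$ be as in Lemma 1 for the radius of $B$. Cover $[-R,R]$ by intervals $J_j=[E_j-r,E_j+r]$, $1\le j\le k$, with $E_j\in[-R,R]$. Choose $U_j\in B$ with $\operatorname{dist}(E_j,\sigma(U_j))\ge2r$.

Extend $E_j$, $J_j$ and $U_j$ to all $j\ge1$ with period $k$, and define
$$W_t(0)=t,\qquad W_t(n)=U_j(n)\quad\text{for } j^2-j<|n|\le j^2+j,\quad j\ge1 .$$
These ranges partition $\mathbb Z\setminus\{0\}$. Let $t$ lie in the interval $\{U(0):U\in B\}$, so that $W_t\in B$. Write $H=H_{W_t}$ and $P=P_{W_t}$.

*Step 1. Energies in $J_j$ have little weight at the sites $\pm j^2$.*

Let $p(x)=(4R^2-(x-E_j)^2)^j$. This polynomial is nonnegative on $[-R,R]$, at least $(4R^2-r^2)^j$ on $J_j$, and at most $(4R^2-4r^2)^j$ on $\sigma(U_j)$. For $n=\pm j^2$, (F3) gives
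$$(4R^2-r^2)^j\,\|P(J_j)\delta_n\|^2\le\langle\delta_n,p(H)\delta_n\rangle=\langle\delta_n,p(H_{U_j})\delta_n\rangle\le(4R^2-4r^2)^j .$$
So there is $q\in(0,1)$ such that
$$\|P(J_j)\delta_{\pm j^2}\|\le q^j\qquad\text{for all } j\ge1.\tag{3}$$

*Step 2. A null set of energies that does not depend on $t$.*

Let $A_j=\{n: j^2<|n|<(j+k)^2\}$. Then $|A_j|=O(j)$, and the matrix $H^{A_j}$ does not depend on $t$. Put
$$K_m=\bigl\{E\in\mathbb R:\ |E-\lambda|\ge j^{-3}\text{ for all } j\ge m\text{ and all eigenvalues }\lambda\text{ of }H^{A_j}\bigr\}.$$
The complement of $K_m$ has Lebesgue measure at most $\sum_{j\ge m}2j^{-3}|A_j|$, which tends to $0$. So $Z=\mathbb R\setminus\bigcup_mK_m$ is a null set independent of $t$. By (F4), we can fix $t$ with $W_t\in B$ and $\mu_{W_t}(Z)=0$.

*Step 3. Each projection $Q=P(K_m\cap J_i)$ has finite rank.*

Let $j$ range over the integers $j\ge m$ with $j\equiv i \pmod k$, so that $J_j=J_{j+k}=J_i$. Let $\phi$ be a unit eigenvector of $H^{A_j}$ with eigenvalue $\lambda$, extended by zero to $\mathbb Z$. Then $(H-\lambda)\phi$ is a combination of the four vectors $\delta_{\pm j^2}$, $\delta_{\pm(j+k)^2}$, with coefficients of modulus at most $1$. By the definition of $K_m$ and by (3),
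$$j^{-3}\|Q\phi\|\le\|(H-\lambda)Q\phi\|=\|Q(H-\lambda)\phi\|\le4q^j .$$

For these $j$, the sets $A_j$ and $\{\pm j^2\}$ partition $\mathbb Z$, apart from a finite number $N_0$ of sites. Compute the trace of $Q$ using an orthonormal eigenbasis of $H^{A_j}$ on each $A_j$, and the vectors $\delta_n$ elsewhere:
$$\operatorname{rank}Q=\operatorname{tr}Q\le N_0+\sum_j\bigl(2+16j^6|A_j|\bigr)q^{2j}<\infty .$$

The range of $Q$ is therefore spanned by finitely many eigenvectors of $H$. So the restriction of $\mu_{W_t}$ to $K_m\cap J_i$ is carried by a finite set. The countably many sets $K_m\cap J_i$ cover $[-R,R]\setminus Z$, which has full $\mu_{W_t}$-measure. Take $W=W_t$. ∎

## 5. Proof of the theorem

**Part (a).** Let $f(V)=\mu_V(\sigma_{\rm ess}(V))$.

*The function $f$ is upper semicontinuous.* Let $V_L\to V$ in $\ell^\infty$, and let $S_\eta$ be the closed $\eta$-neighbourhood of $\sigma_{\rm ess}(V)$. By (F1) and (F3),
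$$\limsup_L f(V_L)\le\limsup_L\mu_{V_L}(S_\eta)\le\mu_V(S_\eta).$$
The right side tends to $f(V)$ as $\eta\downarrow0$.

*The infimum of $f$ on every ball $B$ is zero.* By Lemma 2, choose $W\in B$ such that $\mu_W$ is carried by a countable set $X$. For each $E$, the set $\{U:E\notin\sigma(U)\}$ is open by (F1) and dense by Lemma 1. By Baire's theorem, some $U\in B$ satisfies $\sigma(U)\cap X=\emptyset$. Define
$$V_L(n)=\begin{cases}W(n),&|n|\le L,\\ U(n),&|n|>L.\end{cases}$$
Then $V_L\in B$ and $V_L\to W$ pointwise. By (F1), $\sigma_{\rm ess}(V_L)=\sigma_{\rm ess}(U)$ for every $L$. So by (F3),
$$\limsup_L f(V_L)=\limsup_L\mu_{V_L}(\sigma_{\rm ess}(U))\le\mu_W(\sigma_{\rm ess}(U))=0 .$$

Thus each set $\{f<1/m\}$ is open and dense, and $P_V(\sigma_{\rm ess}(V))\delta_0=0$ on a dense $G_\delta$ set. By translation, the same holds with any $\delta_n$ in place of $\delta_0$. Intersecting over $n\in\mathbb Z$ gives a dense $G_\delta$ set $\mathcal G$ on which $P_V(\sigma_{\rm ess}(V))=0$. This proves (a).

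**Part (b).** For $V\in\mathcal G$, all spectral measures are carried by the discrete spectrum, so $H_V$ has an orthonormal basis of eigenvectors. Since $P_V(\sigma_{\rm ess}(V))=0$, no eigenvalue lies in $\sigma_{\rm ess}(V)$. By (F5), every eigenvector decays exponentially.

**Part (c).** A nonempty open interval contained in the spectrum has nonzero spectral projection. So for $V\in\mathcal G$, the nonempty compact set $\sigma_{\rm ess}(V)$ has empty interior. It remains to exclude isolated points.

For an open interval $J$ with rational endpoints, let $O_J$ be the set of $V$ for which $\sigma_{\rm ess}(V)\cap J$ has at least two points. This set is open by (F1), so its boundary $\partial O_J$ is closed and nowhere dense.

Suppose that $\sigma_{\rm ess}(V)\cap J=\{E\}$. Take $\psi_j$ as in (F2), and let $\chi$ be the indicator function of $\bigcup_j\operatorname{supp}\psi_{2j}$. For every real $s$, the odd-indexed vectors show that $E\in\sigma_{\rm ess}(V+s\chi)$. The even-indexed vectors show that $E+s\in\sigma_{\rm ess}(V+s\chi)$. Hence $V+s\chi\in O_J$ for all small $s\ne0$, and so $V\in\partial O_J$.

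Therefore $\sigma_{\rm ess}(V)$ has no isolated point when $V\notin\bigcup_J\partial O_J$. All of (a), (b) and (c) hold on the dense $G_\delta$ set $\mathcal G\setminus\bigcup_J\partial O_J$. ∎

## Appendix. The standard proofs of (F4) and (F5)

**(F4).** For $\operatorname{Im}z>0$, let $F_t(z)=\langle\delta_0,(H_{W_t}-z)^{-1}\delta_0\rangle$. The resolvent identity gives $F_t=(t+1/F_0)^{-1}$. Since $\operatorname{Im}(1/F_0)<0$, we get $\int_{\mathbb R}\operatorname{Im}F_t(z)\,dt=\pi$. Stieltjes inversion gives
$$\pi\,\mu_{W_t}((a,b))\le\liminf_{y\downarrow0}\int_a^b\operatorname{Im}F_t(E+iy)\,dE .$$
By Fatou's lemma and Tonelli's theorem, $\int\mu_{W_t}((a,b))\,dt\le b-a$. Covering $Z$ by open intervals of arbitrarily small total length gives $\int\mu_{W_t}(Z)\,dt=0$.

**(F5).** Let $H_V\phi=E\phi$ with $\phi\in\ell^2(\mathbb Z)$ and $E\notin\sigma_{\rm ess}(V)$. By (F2), there are $c>0$ and $L\ge1$ such that $\|(H_V-E)\psi\|^2\ge c\|\psi\|^2$ whenever $\psi$ vanishes on $[-L,L]$. Let $T_m=\sum_{|n|>m}|\phi(n)|^2$. For $m\ge L$, take $\psi=\phi\,1_{\{|n|>m\}}$. Then
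$$cT_{m+1}\le cT_m\le\|(H_V-E)\psi\|^2=T_{m-1}-T_{m+1}.$$
So $T_{m+1}\le(1+c)^{-1}T_{m-1}$, and $\phi$ decays exponentially.
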